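# Fock-space multifractality of the periodically driven interacting Aubry-André chain in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the interacting Aubry-André chain whose hopping alternates between $\pm\mathcal J_0$ at frequency $\omega_D$. Its Floquet eigenstates have been reported, for up to 18 sites, to pass from ergodic to multifractal to Fock-space localized as $\omega_D$ grows. We obtain rigorous results for arbitrarily long chains. At every frequency and interaction strength, all but an exponentially small fraction of the Floquet eigenstates have fractal dimension $D_1$ bounded away from zero. For small $a=\pi\mathcal J_0/4\omega_D$ we prove $D_1\ge(1-o(1))\,a^2\log_2(1/a)$ and $D_q\ge c_q a^{2q}$ for $q\le1/2$, using new extensive uncertainty relations. Eigenstates that retain strong memory of a Fock state must therefore have $q$-dependent dimensions. We show that evolved Fock states have $q$-dependent dimensions, with $D_1$ of order $a^{2+o(1)}$, for times exceeding any power of $\omega_D$. Finally, at weak coupling the autocorrelation plateau sets in exactly at $\omega_c=\mathcal J_0|\sin\pi\eta|$, where $\eta$ is the incommensuration parameter.

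## I. Introduction

The spread of a many-body state over Fock space is measured by its fractal dimensions $D_q$. Ergodic states have $D_q=1$, and states confined to a few configurations have $D_q=0$. A state is multifractal when $D_q$ depends on $q$.

Numerics and perturbation theory indicate that many-body localized (MBL) states of static chains are multifractal [1]. Fock-space localization has been excluded for free fermions, and its absence with interactions has been argued on physical grounds [2]. The rigorous estimates of Ref. [3] bound the dimensions from above. Existing proofs of MBL concern random static chains and require a level-attraction hypothesis or heavy-tailed weak bonds [4].

Sarkar, Ghosh, Sen and Sengupta [5] diagonalized the interacting Aubry-André (AA) chain with square-pulse hopping for $L\le18$. They found ergodic eigenstates for $\omega_D\lesssim0.43\pi\mathcal J_0$, intermediate dimensions up to about $1.5\pi\mathcal J_0$, and $D_q\simeq0$ beyond. They left open whether the intermediate states are fractal or multifractal, and what becomes of them as $L\to\infty$. Their earlier study without interaction [6] found a transition near $0.3\pi\mathcal J_0$. Later work on a kicked quasiperiodic Ising chain [7] is also numerical.

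Here we prove lower bounds on the dimensions of the exact Floquet eigenstates, at fixed interaction and uniformly in $L$. They show that $D_q>0$ for $q\le1$ at every finite frequency, so there is no Fock-localized phase in this sense (Theorem 1). At high frequency they scale with different powers of $\omega_D$ for different $q$ (Theorem 2). To our knowledge these are the first extensive lower bounds of this kind for interacting Floquet eigenstates.

We obtain two further results. First, we bound $D_1$ from both sides for evolved Fock states, which proves their multifractality for superpolynomially long times (Theorem 3). Second, we find the exact weak-coupling critical frequency (Theorem 4). We do not prove MBL at infinite time; Sec. VI states what remains open.

Bounding the entropy of an eigenstate by an uncertainty relation [8] is an idea of Anantharaman and Nonnenmacher [9]. Additivity of Shannon uncertainty bounds for product measurements was shown in Ref. [10]. The new steps here are an extension to interacting evolutions and an $\ell^p$ relation for $p\le1$. Theorem 3 uses local nonresonance in the spirit of Refs. [11,12].

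Section II defines the model. Section III treats the eigenstates, Sec. IV the dynamics, and Sec. V Floquet perturbation theory. Section VI discusses the results.

## II. The Hamiltonian

We take an open chain of even length $L$, set $\hbar=1$, and write

$$K=-\frac{\mathcal J_0}{2}\sum_j(c_j^\dagger c_{j+1}+{\rm h.c.}),\qquad V=V_0\sum_j\cos(2\pi\eta j+\phi)\,n_j+V_{\rm int}\sum_jn_jn_{j+1},$$

with $\mathcal J_0,V_0>0$ and $\eta$ irrational. The Hamiltonian is $V-K$ during the first half of each period $T=2\pi/\omega_D$ and $V+K$ during the second. We put $\tau=T/2$ and $a=\mathcal J_0T/8$. A Jordan-Wigner transformation turns the system into a nearest-neighbor spin chain with the same Fock basis.

Let $G=e^{-i\tau(V-K)}$ and $\Pi=(-1)^{\sum_jjn_j}$. Since $\Pi K\Pi=-K$ and $\Pi V\Pi=V$, the Floquet operator is a square:

$$U=e^{-i\tau(V+K)}G=(\Pi G)^2. \tag{1}$$

By *Floquet eigenstates* we mean an orthonormal eigenbasis of $\Pi G$ at half filling. The dimension of this sector is $\mathcal N=\binom{L}{L/2}$.

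When $U$ has simple spectrum, this is its only eigenbasis, and that is the generic case. Indeed, if the eigenvalues of $V$ are distinct, the discriminant of $U$ is entire in $T$ and nonzero for small $T>0$. It therefore vanishes for only countably many $T$.

For a unit vector with Fock amplitudes $\psi(x)$, define

$$S_q(\psi)=\frac{1}{1-q}\ln\sum_x|\psi(x)|^{2q},\qquad D_q=\frac{S_q}{\ln\mathcal N},\qquad \bar S_q(\psi)=\frac{S_q(\psi)+S_q(G\psi)}2 .$$

Here $S_1$ is the Shannon entropy, and $\bar D_q=\bar S_q/\ln\mathcal N$. Because $\Pi$ is diagonal, **a Floquet eigenstate has $\bar S_q=S_q$**. We write $d(x)$ for the number of domain walls, that is, bonds with $x_j\ne x_{j+1}$.

Constants may depend on the couplings, on $\eta$, and on parameters already fixed, such as $q$ or a block length. They never depend on $L$ or $\phi$. In high-frequency statements they do not depend on $T$.

We use two standard facts. Let $G'$ be $G$ with the hopping and interaction on one bond deleted. If $O$ is supported at distance at least $r$ from that bond, Duhamel's formula and the Lieb-Robinson bound [13] give

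$$\|G^\dagger OG-G'^\dagger OG'\|\le\epsilon_r\|O\|,\qquad \epsilon_r=CTe^{CT}\frac{(CT)^r}{r!}. \tag{2}$$

This holds for supports of any size, for shorter times, and after other bonds have been deleted.

**Lemma 1.** *Let $F(x)$ be a sum of at most $L$ functions with values in $[0,1]$ that are independent under the uniform measure on $\{0,1\}^L$. Let $\bar F$ be its mean and fix $\delta>0$. For large $L$, all but a fraction $e^{-cL}$ of any orthonormal basis of the half-filled sector satisfies $\langle F\rangle\ge\bar F-\delta L$.*

*Proof.* By Hoeffding's inequality and $\mathcal N\ge2^L/(L+1)$, at most $\mathcal Ne^{-c'L}$ half-filled configurations have $F<\bar F-\delta L/2$. The total weight of the basis on these configurations equals their number. Markov's inequality and $F\ge0$ give the claim. ∎

## III. Properties of the Floquet eigenstates

**Theorem 1.** *For every $T>0$ and every $V_{\rm int}$ there is $c>0$ such that, for large $L$, all but a fraction $e^{-cL}$ of the Floquet eigenstates have $D_q\ge c$ for all $0<q\le1$.*

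**Theorem 2.** *Fix the couplings, $\varepsilon>0$ and $0<q\le1/2$. For all sufficiently small $a$ and large $L$, every unit vector $\psi$ satisfies*

$$\bar S_1(\psi)\ge a^2\ln(1/a^2)\,\big(\langle d\rangle_\psi-\varepsilon L\big), \tag{3}$$

$$\bar S_q(\psi)\ge\frac{a^{2q}}{5(1-q)}\big(\langle d\rangle_\psi-\varepsilon L\big). \tag{4}$$

*The constant in (3) and the power of $a$ in (4) are optimal. All but an exponentially small fraction of the Floquet eigenstates satisfy*

$$D_1\ge(1-4\varepsilon)\,a^2\log_2\frac1a,\qquad D_q\ge\frac{(1-4\varepsilon)\,a^{2q}}{10(1-q)\ln2}. \tag{5}$$

Equation (5) follows from (3), (4) and Lemma 1 with $F=d$, whose mean is $(L-1)/2$. We prove the remaining statements in the next two subsections.

### 1. Shannon entropy

Divide the chain into consecutive cells of length $\ell=m+3r$, leaving fewer than $\ell$ sites over at the right end. The first $m+2r$ sites of a cell form its *window* $M$. The central $m$ sites of the window form its *core* $B$. Let $G_M$ be the half-period evolution of the isolated window.

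We write $X$ for occupations measured before the half-period evolution, $Y$ for those measured after it, and $H$ for Shannon entropy. Let $h_2$ be the binary entropy and

$$\gamma(\delta)=\delta m\ln2+(1+\delta)\,h_2\big(\delta/(1+\delta)\big).$$

**Lemma 2.** *Suppose that every pure state of the $k$th isolated window satisfies $H(X_M)+H(Y_B)\ge\langle F_k\rangle$, where $F_k$ is an operator on that window. Then every state of the chain satisfies*

$$2\bar S_1(\psi)\ge\sum_k\big[\langle F_k\rangle_\psi-\gamma(2\epsilon_r)\big].$$

*Proof.* Apply the chain rule from the left to $X$ and from the right to $Y$:

$$S_1(\psi)\ge\sum_kH(X_{M_k}|X_{<k}),\qquad S_1(G\psi)\ge\sum_kH(Y_{B_k}|Y_{>k}).$$

The subscripts $<k$ and $>k$ denote all sites to the left and to the right of cell $k$.

Fix $k$ and delete the two bonds bordering $M_k$. This replaces $G$ by $G_{\rm left}\otimes G_M\otimes G_{\rm right}$, and $Y$ by new outcomes $Y'$. By (2), the law of $(Y_{B_k},Y_{>k})$ changes by at most $2\epsilon_r$ in total variation. Since $Y_{B_k}$ takes $2^m$ values, its conditional entropy changes by at most $\gamma(2\epsilon_r)$, by the continuity bound of Ref. [14].

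Now $X_{<k}$ and $Y'_{>k}$ are measurements on the left and right tensor factors, so they can be made together. Conditioning on both can only lower the two conditional entropies. Each joint outcome leaves the window in some state, and these states average to the reduced state of $\psi$. By concavity, the hypothesis holds for mixed states too. Applying it to each outcome and averaging gives

$$H(X_{M_k}|X_{<k})+H(Y'_{B_k}|Y'_{>k})\ge\langle F_k\rangle_\psi .$$

Summing over $k$ completes the proof. ∎

**Proof of Theorem 1.** Take $m=1$, with core site $j$. Let $P_0,P_1$ be the spectral projections of $G_M^\dagger n_jG_M$.

For a pure state $\varrho$ of the window, put $\varrho'=\sum_yP_y\varrho P_y$. The relative entropy of $\varrho$ with respect to $\varrho'$ equals $H(Y_B)$. Also $\langle x|\varrho'|x\rangle\le\max_y\langle x|P_y|x\rangle$ by the Cauchy-Schwarz inequality. Monotonicity of relative entropy under the measurement $X_M$ gives the Coles-Piani relation [15]:

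$$H(X_M)+H(Y_B)\ge-\sum_x\varrho_{xx}\ln\max_y\langle x|P_y|x\rangle\ge\sum_x\varrho_{xx}F(x),$$

where $F(x)=\min_y\langle x|P_y|x\rangle$. We need a lower bound on the mean of $F$ that is independent of $r$.

Let $h$ be the one-particle version of $V-K$ on $\mathbb Z$, and let $g=e^{-i\tau h}$. We claim that $0<|g_{0i}|<1$ for some site $i$ and some phase.

Otherwise, row $0$ of $g$ has a single nonzero entry for every $\phi$. By continuity its position $i$ is independent of $\phi$. Translating the chain only shifts $\phi$, so $g$ is a translation by $i$ times a diagonal unitary. Since $g$ commutes with $h$, the potential is invariant under this translation, and hence $i=0$.

A diagonal matrix commuting with $h$ is a scalar. Thus $h$ has finite spectrum and is annihilated by a monic polynomial, of degree $n$ say. This is impossible, because that polynomial in $h$ has entries of modulus $(\mathcal J_0/2)^n$ at distance $n$. The claim follows.

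By the claim, continuity and (2), there are $v>0$, a radius $r_0$ and an interval $I$ of phases with the following property. Suppose that $r\ge r_0$, that $2\pi\eta j+\phi\in I$, and that within distance $r_0$ of $j$ the configuration $x$ has only one particle, at $j+i$. Then $F(x)\ge v$.

The phases of the cores are equidistributed. Hence the mean of $F$ per cell is asymptotically at least $b=2^{-2r_0-1}v|I|/2\pi$, whatever the value of $r\ge r_0$. Choose $r$ so that $\gamma(2\epsilon_r)<b/4$. Lemmas 1 and 2 then give $S_1\ge bL/4\ell$ for all but an exponentially small fraction of the eigenstates. Finally, $S_q\ge S_1$ for $q\le1$. ∎

**Proof of Eq. (3).** Take $r=3$, fix $m$, and put $\lambda=a^2\ln(1/a^2)$. Then $\gamma(2\epsilon_r)=o(\lambda)$ as $a\to0$. Let $d_B$ count the domain walls inside the core. We claim that, uniformly over pure states $\chi$ of the window,

$$H(X_M)+H(Y_B)\ge2\lambda\big(\langle d_B\rangle-o(1)\big). \tag{6}$$

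This is clear if $H(X_M)\ge2m\lambda$. Otherwise some configuration $x_0$ has weight $1-O(\lambda)$ in $\chi$. Since $G_M=1+O(a)$, the same is true in $G_M\chi$. In particular, $\langle d_B\rangle=d_B(x_0)+o(1)$.

Let $y$ be one of the $d_B(x_0)$ configurations reached from $x_0$ by one hop inside the core. The hopping amplitude is $\tau\mathcal J_0/2=2a$, so

$$|(G_M\chi)(y)-\chi(y)|=2a+O(a\sqrt\lambda).$$

It follows that $|\chi(y)|^2+|(G_M\chi)(y)|^2\ge2a^2(1-o(1))$.

In either measurement, every outcome that disagrees with $x_0$ has probability $O(\lambda)$. It therefore contributes to the entropy at least its probability times $(1-o(1))\ln(1/a^2)$. Summing over $y$ proves (6).

Only ten bonds per cell lie outside the core. Lemma 2 thus gives

$$\bar S_1\ge\lambda\big(\langle d\rangle-10L/\ell-\ell-o(1)L\big).$$

Taking $m$ large and then $a$ small proves (3).

To see that the constant is optimal, take $\psi=e^{-i\tau K/2}|x\rangle$. In both $\psi$ and $G\psi$, the hop across a given domain wall has probability $a^2+O(a^3)$. All other changes of a fixed block have probability $O(a^3)$. Subadditivity over long blocks gives $\bar S_1\le\lambda(d(x)+\varepsilon L)$. When $V=0$, these states are eigenvectors of $\Pi G$. ∎

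### 2. Generalized inverse participation ratio and fractal dimension

Put $p=2q\le1$ and $u=a^p$. We use $\|f\|_p^p=\sum_x|f(x)|^p$, which is subadditive for $p\le1$. Divide the chain into blocks of length $m$, the last possibly shorter. Let $G_0$ be $G$ with all bonds between blocks deleted.

**Lemma 3.** *For small $T$, $\|G_0f\|_p^p\le e^{C_puL/m}\|Gf\|_p^p$, and the same holds with $G$ and $G_0$ exchanged. The constant $C_p$ is independent of $m$.*

*Proof.* Delete the bonds one at a time. Removing a bond term $w$, which leaves a Hamiltonian $H'$, multiplies the evolution on the left by $E(\tau)$, where

$$\partial_tE=ie^{-itH'}we^{itH'}E,\qquad E(0)=1 .$$

Define $E^{(r)}$ in the same way, with $H'$ restricted to the $2r+2$ sites within distance $r$ of the bond. Then $\|E^{(0)}-1\|\le CT$. By (2), $\|E^{(r+1)}-E^{(r)}\|\le(CT)^{r+1}$.

An operator $O$ on $k$ sites satisfies $\|Of\|_p^p\le2^k\|O\|^p\|f\|_p^p$. Telescoping in $r$ shows that $E$ increases $\|f\|_p^p$ by at most the factor

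$$1+4(CT)^p+\sum_{r\ge0}4^{r+2}(CT)^{(r+1)p}\le1+C_pu .$$

The same holds for $E^\dagger$. There are at most $L/m$ deleted bonds. ∎

The next lemma is an uncertainty relation that survives tensor products. For a configuration $x$ of one block, let $w_x^{2p}=\exp[\tfrac25u(d(x)-1)]$. Let $W$ be the diagonal operator given by the product of these weights $w_x$ over all blocks.

**Lemma 4.** *For fixed $p,m$ and small $a$, any number of blocks and every vector $f$ satisfy*

$$\|Wf\|_2^{2p}\le\|f\|_p^p\,\|G_0f\|_p^p .$$

*Proof.* We use induction on the number of blocks. With no blocks, the inequality is an identity.

Write $G_0=g\otimes\Gamma$ and $f=\sum_x|x\rangle\otimes f_x$, where $g$ and $x$ refer to the first block. Let $\|\cdot\|_*$ be the weighted $\ell^2$ norm on the other blocks. Put $f'_y=\sum_xg_{yx}f_x$, so that $f_x=\sum_y\overline{g_{yx}}f'_y$.

For $f\neq0$, set $A=\|f\|_p^p$ and $A'=\|G_0f\|_p^p$. Define probability vectors and normalized norms by

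$$\alpha_x=\frac{\|f_x\|_p^p}{A},\quad\beta_y=\frac{\|\Gamma f'_y\|_p^p}{A'},\quad\nu_x=\frac{\|f_x\|_*}{(AA')^{1/2p}},\quad\nu'_y=\frac{\|f'_y\|_*}{(AA')^{1/2p}} .$$

The induction hypothesis and subadditivity give

$$\nu_x^{2p}\le\alpha_x\sum_y|g_{yx}|^p\beta_y,\qquad(\nu'_y)^{2p}\le\beta_y\sum_x|g_{yx}|^p\alpha_x. \tag{7}$$

Since $p\le1$, it suffices to prove that $\Sigma=\sum_x(w_x\nu_x)^{2p}\le1$. Suppose instead that $\Sigma>1$.

Off the diagonal, $|g_{yx}|=2a+O(a^2)$ when $x$ and $y$ differ by one hop, and $|g_{yx}|=O(a^2)$ otherwise. So (7) forces $\sum_x\alpha_x\beta_x\ge1-O(u)$. Hence some $x_0$ has $\alpha_{x_0},\beta_{x_0}\ge1-O(u)$.

For $x\ne x_0$, Eq. (7) now gives $\nu_x,\nu'_x=O(a)$. The assumption $\Sigma>1$ then gives $\nu_{x_0}\ge1-o(1)$. Putting $s_y=\alpha_y+\beta_y$, we also have

$$\nu_{x_0}^{2p}\le1-\sum_{y\ne x_0}s_y+O(u^2). \tag{8}$$

Let $y$ be one of the $d(x_0)$ configurations one hop away from $x_0$. Apply the triangle inequality for $\|\cdot\|_*$ to $f'_y=\sum_xg_{yx}f_x$. It gives $2a(1-o(1))\le\nu_y+\nu'_y$, so one of $\nu_y,\nu'_y$ is at least $a(1-o(1))$.

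By (7) and $2^p\le2$, this implies $u^2(1-o(1))\le s_y(s_y+2u)$. Therefore

$$s_y\ge(\sqrt2-1-o(1))\,u\ge\tfrac25u .$$

Inserting this in (8), we find

$$\Sigma\le\big[1+\tfrac25u(d(x_0)-1)\big]\big[1-\tfrac25u\,d(x_0)\big]+O(u^2)=1-\tfrac25u+O(u^2)<1 .$$

This is a contradiction. All error terms involve only the first block, so the required smallness of $a$ is independent of the number of blocks. ∎

**Proof of Eq. (4).** Apply Lemmas 3 and 4, and then Jensen's inequality:

$$2(1-q)\bar S_q\ge p\ln\langle W^2\rangle_\psi-\frac{C_puL}{m}\ge\frac25u\Big(\langle d\rangle_\psi-\frac{2L}m-1\Big)-\frac{C_puL}{m}.$$

Taking $m$ large proves (4). Lemma 3 with $m=1$ shows that every Fock state has $\bar S_q\le Ca^{2q}L$, so the power is optimal. ∎

These bounds distinguish fractal from multifractal behavior. Put $\sigma_j=2n_j-1$ and $\mathcal A_\psi=L^{-1}\sum_j\langle\sigma_j\rangle_\psi^2$. The mean of $\mathcal A_\psi$ over the Floquet eigenstates is the steady-state autocorrelation $\mathcal A_s$ of Ref. [5], averaged over all initial Fock states.

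**Corollary.** *Fix $\kappa>0$ and $0<q\le1/2$ with $q<\kappa/2$. For small $a$ and large $L$, every eigenstate obeying (5) and $\mathcal A_\psi\ge1-a^\kappa$ has*

$$0<D_1\le Ca^\kappa\ln(1/a)\ll D_q .$$

*Proof.* Subadditivity and concavity give $S_1\le\sum_jh_2(\langle n_j\rangle)\le L\,h_2\big((1-\mathcal A_\psi)/2\big)$, as in Ref. [3]. Compare this with (5). ∎

## IV. Quantum dynamics

For evolved states we can bound $D_1$ from above without assuming any memory. We need one arithmetic condition.

**(N)** For every nonzero polynomial $P$ with coefficients in $\{0,\pm1\}$ and $P(1)=0$, and every integer $k$, we have $V_0|P(e^{2\pi i\eta})|\ne|kV_{\rm int}|$.

If $z=e^{2\pi i\eta}$ is transcendental, (N) excludes only countably many ratios $V_{\rm int}/V_0$. It holds for all algebraic ratios, because $P(z)P(1/z)$ is a nonconstant Laurent polynomial with integer coefficients. For the golden mean, $z$ is transcendental by the Gelfond-Schneider theorem. So (N) covers the couplings used in Ref. [5], where $V_{\rm int}/V_0=1/2$.

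**Theorem 3.** *Assume (N), and fix $\mu>0$, $0<\varepsilon<1$ and $0<q\le1/2$. Let $a$ be sufficiently small and $L\ge L_0(a)$. For every half-filled Fock state with $d(x)\ge L/3$ and every $0\le n\le a^{-\mu}$, the state $\psi=U^n|x\rangle$ satisfies*

$$\tfrac12a^2\log_2(1/a)\le\bar D_1\le a^{2-\varepsilon},\qquad\bar D_q\ge a^{2q}/14 .$$

*The upper bound holds for $\psi$ and $G\psi$ separately, and the autocorrelation stays above $1-a^{2-\varepsilon}$.*

Thus in every such period, at least one of $\psi$ and $G\psi$ has $D_q\gg D_1$, however long the chain is. The theorem covers the Néel state and all but an exponentially small fraction of Fock states.

### 1. Quasi-conserved occupations

Fix an integer $k\ge1$. Let $M$ be the window of radius $4k+1$ centered at $j$, and let $V_M$ contain the terms of $V$ inside it. Let $\Delta_j$ be the smallest difference $|V_M(x)-V_M(x')|$ between distinct configurations with equal particle number.

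**Lemma 5.** *If $T$ and $T^2/\Delta_j$ are sufficiently small, then for all $t\ge0$,*

$$\|n_j(t)-n_j\|\le C\big[T+T^2/\Delta_j+t\,(T^2/\Delta_j)^k\big].$$

*Proof.* We first work in the isolated window, omitting the subscript $M$ and writing $\Delta=\Delta_j$. Replace $K$ by $sK$, with complex $|s|\le s_*=c\sqrt\Delta/T$. By hypothesis we may assume $s_*\ge2$. Let $U_s(t)$ be the propagator, and put $\Lambda_s=e^{-is\tau K/2}$.

In the interaction picture of the hopping,

$$\Lambda_s^{-1}U_s(T)\Lambda_s=\mathcal T\exp\Big(-i\int_0^Te^{-is\zeta(t)K}Ve^{is\zeta(t)K}\,dt\Big). \tag{9}$$

Here $\zeta(t)$ rises linearly from $-\tau/2$ to $\tau/2$ and then returns. The integrand is $V-is\zeta[K,V]+O(|s|^2T^2)$, and $\int_0^T\zeta\,dt=0$. Hence (9) equals $e^{-iTV}+O\big((|s|+|s|^2)T^3\big)$.

In each number sector, the eigenvalues of $e^{-iTV}$ are at least $T\Delta/2$ apart. For small $c$, the error term is a small fraction of this gap throughout the disc. The Riesz projections $P_x(s)$ of (9), taken sector by sector, are therefore analytic and bounded there, with

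$$\|P_x(1)-|x\rangle\langle x|\|\le CT^2/\Delta .$$

Define

$$\tilde n(s,t)=U_s(t)\,\Lambda_s\Big(\sum_xx_jP_x(s)\Big)\Lambda_s^{-1}\,U_s(t)^{-1}.$$

This operator is $T$-periodic in $t$, and analytic and bounded in $s$. It satisfies $\|\tilde n(1,t)-n_j\|\le C(T+T^2/\Delta)$.

Let $O$ act on an end site of $M$. We claim that $[\tilde n(s,t),O]$ vanishes to order $s^{2k}$. Give each bond its own hopping parameter, and consider a Taylor monomial of degree less than $2k$. On each side of $j$, strictly before the end of $M$, some site touches none of the bonds in this monomial.

The coefficient of the monomial is unchanged if all other hopping parameters are set to zero. The occupations of those two sites are then conserved. For fixed values of these occupations, $U_s$, $\Lambda_s$ and $P_x$ factorize into left, middle and right parts. The sum over outer configurations gives the identity, so $\tilde n$ acts trivially on the outer parts. This proves the claim.

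The Schwarz lemma now yields

$$\|[\tilde n(1,t),O]\|\le C\|O\|s_*^{-2k}\le C'\|O\|(T^2/\Delta)^k .$$

In the full chain, the time derivative of $U(t)^\dagger\tilde n(1,t)U(t)$ comes only from the two bonds bordering $M$. Each is a finite sum of products of an end-site operator with an outside operator. The derivative is therefore $O((T^2/\Delta)^k)$, and integrating it proves the lemma. ∎

### 2. Autocorrelation and fractal dimensions

**Proof of Theorem 3.** Choose $k$ with $k\varepsilon/2\ge\mu+1$, and put $\delta=T^{2-\varepsilon/2}$. As a function of the local phase $\phi_j=2\pi\eta j+\phi$, each energy difference in the window has the form

$$V_0|P(z)|\cos(\phi_j+{\rm const})+k'V_{\rm int},$$

with $P$ as in (N) and $k'$ an integer. There are finitely many such functions, and by (N) all their zeros are simple. So for every $\delta'>0$, the phases with $\Delta_j<\delta'$ form finitely many intervals of total length at most $C\delta'$.

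The probability that site $j$ differs from its initial value is $\langle x|(n_j(t)-n_j)^2|x\rangle$. If $\Delta_j\ge\delta$, Lemma 5 bounds it by $C(T^2+T^4/\Delta_j^2)$ for all times considered. At the other sites, and near the ends of the chain, we bound it by one. By equidistribution, its site average $f$ satisfies, for large $L$,

$$f\le C\big(\delta+T^2+T^4/\delta\big)\le C'T^{2-\varepsilon/2}.$$

The autocorrelation equals $1-2f$, and $S_1\le Lh_2(f)$. This gives the autocorrelation bound and the upper bound on $D_1$.

Finally, $\langle d\rangle_\psi\ge d(x)-2fL$. Apply Theorem 2 with its parameter $\varepsilon$ so small that $\langle d\rangle_\psi-\varepsilon L\ge L/4$. This gives both lower bounds. ∎

## V. Floquet perturbation theory

We now fix the frequency and take weak couplings. Let $\mathcal A(n)$ be the site-averaged autocorrelation after $n$ cycles, averaged over initial Fock states, in the limit $L\to\infty$. By the *weak-coupling limit* we mean $V_0\to0$ with $V_{\rm int}/V_0\to0$.

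**Theorem 4.** *Let $\eta$ be Diophantine and put $\omega_c=\mathcal J_0|\sin\pi\eta|$. In the weak-coupling limit with $nTV_0\to s$, $\mathcal A(n)$ converges to a function $\mathcal A_0(s)$. Its long-time mean is positive if and only if $\omega_D>\omega_c$. For $\omega_D\le\omega_c$, the exact steady-state value $\limsup_{L\to\infty}\mathcal A_s$ tends to zero in the weak-coupling limit.*

For the golden mean, $\omega_c\approx0.297\pi\mathcal J_0$. This agrees with the value near $0.3\pi\mathcal J_0$ found numerically in Ref. [6].

*Proof. Reduction to one particle.* At fixed $n$ the observables are quasi-local, so as $L\to\infty$ the half-filled trace can be replaced by the full trace.

For $V_{\rm int}=0$, the one-particle Floquet operator is $1-iTV_0h_\phi+O(V_0^2)$, and $\mathcal A(n)$ is the mean return probability. Hence

$$\mathcal A_0(s)=\int\frac{d\phi}{2\pi}\,|\langle0|e^{-ish_\phi}|0\rangle|^2 .$$

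On $\ell^1$ the same Floquet operator is $1+O(V_0)$. The freely evolved $n_j$ is therefore a quadratic operator whose coefficients have absolute sum at most $Ce^{Cs}$. By Duhamel's formula, the interaction changes $\mathcal A(n)$ by at most $C(s)|V_{\rm int}|/V_0$, which tends to zero.

By Wiener's theorem and translation covariance, $\mathcal A_0$ has positive long-time mean exactly when $h_\phi$ has an eigenvalue for a positive-measure set of phases.

Put $\vartheta=2\pi\eta$. As in (9), $h_\phi$ is unitarily equivalent to the time average of $e^{-i\zeta K}\cos(\vartheta j+\phi)e^{i\zeta K}$. In momentum space $K=-\mathcal J_0\cos k$, and the eigenvalue equation becomes

$$e^{-i\phi}R(k)\,\hat\psi(k+\vartheta)+e^{i\phi}R(k-\vartheta)\,\hat\psi(k-\vartheta)=2E\,\hat\psi(k), \tag{10}$$

$$R(k)={\rm sinc}\Big[\frac{\pi\omega_c}{\omega_D}\sin\Big(k+\frac\vartheta2\Big)\Big],\qquad{\rm sinc}\,y=\frac{\sin y}{y}.$$

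The function $R$ has a real zero exactly when $\omega_D\le\omega_c$. The sequence $v_n=e^{-in\phi}\hat\psi(k_n)$, with $k_n=k+n\vartheta$, solves the real recurrence

$$R(k_n)v_{n+1}+R(k_{n-1})v_{n-1}=2Ev_n. \tag{11}$$

*The case $\omega_D\le\omega_c$.* We follow the Wronskian method of Avila, Jitomirskaya and Marx [16]. Suppose that $0\neq\hat\psi\in L^2$ solves (10). The current

$$I(k)=R(k)\,{\rm Im}\big[e^{-i\phi}\,\overline{\hat\psi(k)}\,\hat\psi(k+\vartheta)\big]$$

is invariant under $k\to k+\vartheta$, so it is constant almost everywhere. Now $I/R$ is integrable and $1/R$ is not. Thus $I=0$.

For almost every $k$, the coefficients in (11) are nonzero, and $v\neq0$ by ergodicity. The vanishing Wronskian then gives $v=\chi(k)\bar v$ with $|\chi|=1$. Shifting $k$ gives $\chi(k+\vartheta)=e^{2i\phi}\chi(k)$. Any nonzero Fourier coefficient of $\chi$ forces $2\phi\in\vartheta\mathbb Z+2\pi\mathbb Z$. So only countably many phases admit an eigenvalue, and the long-time mean vanishes.

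Time averaging preserves diagonal elements in the Floquet basis. Comparing Hilbert-Schmidt norms gives, for every $n_0$,

$$\limsup_{L\to\infty}\mathcal A_s\le n_0^{-2}\sum_{0\le n,n'<n_0}\mathcal A(|n-n'|).$$

Take the weak-coupling limit with $n_0TV_0\to s_0$, and then let $s_0\to\infty$. The right side tends to the long-time mean, which is zero.

*The case $\omega_D>\omega_c$.* Now $\ln R$ is real analytic. We can write $R(k)=R_0\,b(k)b(k+\vartheta)$ with $R_0>0$ and $b$ positive and analytic. To do so, divide the nonzero Fourier modes of $\ln R$ by $1+e^{in\vartheta}$, which the Diophantine condition permits. With $y_n=b(k_n)v_n$, Eq. (11) becomes

$$y_{n+1}+y_{n-1}=\frac{2E}{R_0\,b(k_n)^2}\,y_n. \tag{12}$$

For small $E$, its transfer matrix is analytically close to the rotation by $\pi/2$. Its rotation number $\rho(E)$ is continuous, with $\rho(0)=1/4$. For small $E>0$, Sturm comparison with a constant coefficient gives $\rho(E)<1/4$. So $\rho$ takes all values in an interval.

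We use Eliasson's theorem [17], in the form of Theorem A.1 of Ref. [18]. It states that an analytic $SL(2,\mathbb R)$ cocycle over a Diophantine rotation, sufficiently close to a constant, is analytically reducible whenever its rotation number is Diophantine with respect to $\eta$. Almost every rotation number has this property, and the reduced constant matrix is then a rotation.

For such $\rho(E)$, Eq. (12) has solutions $y_n=e^{-in\phi}F(k_n)$ with a nonzero analytic periodic function $F$. The phase satisfies $\phi\in\pm2\pi\rho(E)+\pi\eta\mathbb Z+\pi\mathbb Z$. Then $\hat\psi=F/b$ solves (10); this is the usual duality step [19].

The phases obtained in this way form a set of positive measure. The long-time mean is therefore positive. ∎

## VI. Discussion

The intermediate fractal dimensions seen in Ref. [5] do not cross over to $D_q=0$ at high frequency when $q\le1$. Theorem 1 excludes this at every frequency and interaction strength. The mechanism is Eq. (1): an eigenstate must have the same Fock-space distribution before and after half a period of hopping.

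At high frequency, Theorem 2 turns this constraint into bounds that scale differently with $q$ and whose leading terms do not depend on $V_0$ or $V_{\rm int}$. Any localized phase whose memory approaches one as a power of $1/\omega_D$ must therefore be multifractal. Theorem 3 establishes multifractality of evolved states without that hypothesis, for times beyond every power of the frequency.

Three questions remain open.

1. We do not prove that eigenstates keep $D_1<1$ as $L\to\infty$ at fixed $V_{\rm int}\ne0$. That would require control of heating at infinite time.
2. Our lower bounds concern $q\le1$. They do not bound $D_2$, which Ref. [5] also studies.
3. The frequency $\omega_c$ marks the onset of memory at weak coupling. We do not identify it with the finite-size crossing near $0.43\pi\mathcal J_0$ reported in Ref. [5].

The autocorrelation in Theorems 3 and 4 requires only site-resolved densities. Both the plateau and its onset at $\mathcal J_0|\sin\pi\eta|$ could therefore be tested in a bichromatic optical lattice.
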